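# Microscopic spin domains of a repulsive two-component Fermi gas at the two- to three-dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-atom-number limit of the Hartree–Fock theory of a balanced, repulsive Fermi mixture in a pancake trap, for any number of occupied transverse shells. At weak repulsion the gas is unpolarized, and a local functional with relaxed transverse orbitals is exact. The existing frozen-orbital functional instead predicts polarized rings at arbitrarily weak coupling. Near the two-dimensional Stoner point, every local functional built from uniform states fails, because an atom at the bottom of an empty shell traps itself before that shell can fill uniformly. We prove that the ground state is then partially polarized and contains domains whose size does not grow with the cloud. Their number is proportional to the number of atoms. This holds in a two-sided window around the Stoner coupling and, above a small filling, throughout the explicit interval $15.75\le g\le15.90$ in transverse oscillator units.

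## I. Introduction

A tightly confined Fermi gas fills its transverse oscillator states one at a time, and the resulting shells are visible in experiments [1]. If its two spin components repel, they may also separate through the Stoner instability [2]. The two effects compete at the crossover between two and three dimensions.

Grochowski, Trappe, Karpiuk, and Rzążewski [3] constructed a density functional for this crossover, extending work in two dimensions [4]. Their simulations revealed small, partially polarized domains and polarized rings at the shell edges. The functional was compared with Hartree–Fock (HF) calculations for 110 atoms, where the energies agreed but the polarizations near the transition did not. This leaves open which patterns belong to the HF ground state of a large cloud. Semiclassical limit theorems such as that of Ref. [5] suggest that only macroscopic domains should survive.

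In this work we show that small domains do survive, and we identify the mechanism. We also obtain the exact limiting energy in terms of the pressure of a slab, and we prove that the gas is unpolarized below an explicit coupling. All results are analytical and concern the mean-field model of Ref. [3].

The mechanism has several precedents. In two dimensions a single localized orbital can have less kinetic energy than the Thomas–Fermi formula assigns to its density, as Lieb and Thirring observed [6]. Periodic versions of this effect are studied in Ref. [7]. Givois, Tononi, and Petrov [8] found that a light atom attracting heavy fermions forms a Townes soliton at its binding threshold. Self-trapping of one impurity in a Fermi gas is discussed in Ref. [9], and inhomogeneous HF states are known for the Coulomb gas [10]. To our knowledge, the consequence for the Stoner transition with contact repulsion has not been established. Our weak-coupling proof adapts the method of Frank, Lewin, Lieb, and Seiringer [11], which builds on Rumin's [12].

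Section II defines the model and the functionals. Section III presents the results, and Sec. IV their limitations. The longer proofs are in Appendices A–D.

## II. Methods

### A. Orbital approach

We set $\hbar$, the atomic mass, and the transverse frequency $\omega_z$ to one. Positions are $(x,z)$ with $x\in\mathbb R^2$. For aspect ratio $\lambda$, define

$$h=-\tfrac12\partial_z^2+\tfrac12z^2-\tfrac12,\qquad K=-\tfrac12\Delta_x+h,\qquad H_\lambda=K+\frac{|x|^2}{2\lambda^2}.$$

The eigenfunctions of $h$ are $\phi_j$, with eigenvalues $j=0,1,\dots$. The HF energy is

$$\mathcal E=\sum_{s=1,2}\operatorname{Tr}H_\lambda\gamma_s+g\int\rho_1\rho_2,\qquad 0\le\gamma_s\le1,\quad \operatorname{Tr}\gamma_s=N/2,\tag{1}$$

where $g>0$ and $\rho_s$ is the density of $\gamma_s$. Its minimum is $E_N$, and a ground state is any minimizer. Since $\mathcal E$ is linear in each $\gamma_s$, the minimum is attained by Slater determinants, which solve the orbital equations of Ref. [3]. The coupling quoted there equals $g/\sqrt\lambda$ in our units.

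We write

$$I=\int\phi_0^4\,dz=(2\pi)^{-1/2},\qquad \alpha=\frac{gI}{2\pi}=\frac{g}{(2\pi)^{3/2}}.$$

The two-dimensional Stoner point is $\alpha=1$, or $g\approx15.75$. The magnetization is $m=\rho_1-\rho_2$ and the polarization is $\mathcal P=N^{-1}\int|m|$.

Throughout, we take the limit

$$\lambda\to\infty,\qquad N/\lambda^2\to\nu\in(0,\infty),\qquad g\text{ fixed}.\tag{2}$$

The filling $\nu$ controls the number of occupied shells, while the cloud radius grows as $\sqrt N$.

To detect small domains, we tile the plane with square cells $Q$ of side $L$. We let $m_L$ be the average of $m$ over $x$ in each cell, at fixed $z$. Integrals over cells include all $z$. Positive constants $c,C$ may depend on $g$ and $\nu$, but not on $\lambda$ or $L$.

### B. Density-functional approach with relaxed orbitals

Consider the slab obtained by removing the radial trap. A *periodic state* is a pair of density matrices that commute with the translations $R\mathbb Z^2$, for some $R$, and have finite energy per period. With $\operatorname{Tr}_R$ the trace per period, its grand potential per area at chemical potential $t$ is

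$$\omega_t=R^{-2}\Big[\sum_s\operatorname{Tr}_R(K-t)\gamma_s+g\int_{\rm period}\rho_1\rho_2\Big].$$

The HF pressure is $p(t)=-\inf\omega_t$, with the infimum over all periodic states and all $R$.

Uniform states are described by positive operators $G_s$ acting on functions of $z$. An eigenfunction of $G_s$ with eigenvalue $n$ carries a Fermi disc of areal density $n$. For these states $\omega_t$ becomes

$$\mathcal F_t(G_1,G_2)=\sum_s\big[\operatorname{Tr}(h-t)G_s+\pi\operatorname{Tr}G_s^2\big]+g\int\rho_1\rho_2\,dz.\tag{3}$$

The kinetic part is the slab functional of Ref. [13]. We put $p_{\rm loc}(t)=-\min\mathcal F_t$. The minimum exists because $h$ has discrete spectrum, and minimizers satisfy

$$G_s=\frac{(t-H_s)_+}{2\pi},\qquad H_s=h+g\rho_{\bar s},\tag{4}$$

where $\bar s$ is the other spin.

The crossover functional of Ref. [3], before its semiclassical corrections, is the restriction of (3) to $G_s=(t_s-h)_+/2\pi$. We call it *frozen*, since its orbitals and their relative occupations are those of the ideal gas.

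A fully polarized gas has pressure $p_F(t)=\sum_j(t-j)_+^2/4\pi$, and

$$p_F\le p_{\rm loc}\le p\le2p_F.\tag{5}$$

Both $p$ and $p_{\rm loc}$ are convex and continuous. They vanish for $t\le0$ and increase strictly for $t>0$.

### C. Static response

Let $H=h+W$ with $W\ge0$ have eigenvalues $\varepsilon_j$ and real eigenfunctions $v_j$. The eigenvalues are nondegenerate. The Feynman–Kac and Mehler formulas give

$$\mathrm e^{-\beta H}(z,z)\le\big[\pi(1-\mathrm e^{-2\beta})\big]^{-1/2}.\tag{6}$$

Choosing $\mathrm e^{-2\beta}=t/(1+t)$, we bound the local density of states:

$$\frac1{2\pi}\sum_{\varepsilon_j\le t}v_j(z)^2\le\frac{\mathrm e^{\beta t}}{2\pi}\,\mathrm e^{-\beta H}(z,z)\le D(t):=\frac1{2\pi}\sqrt{\frac{\mathrm e(1+t)}{\pi}}.\tag{7}$$

With $E_{ik}=\varepsilon_i+k^2/2$, the Lindhard function between two shells is

$$\begin{aligned}\chi_{ij}(q)&=\int\frac{d^2k}{(2\pi)^2}\,\frac{\mathbb 1[E_{ik}<t]-\mathbb 1[E_{j,k+q}<t]}{E_{j,k+q}-E_{ik}}\\&=\frac1{2\pi}\int_0^1 d\sigma\;\mathbb 1\big[\sigma\varepsilon_i+(1-\sigma)\varepsilon_j+\tfrac12\sigma(1-\sigma)q^2<t\big].\end{aligned}\tag{8}$$

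To obtain the second line, write the quotient as $\int_0^1\delta(t-\sigma E_{ik}-(1-\sigma)E_{j,k+q})\,d\sigma$ and complete the square in $k$.

The response operator $\chi(q)=\sum_{ij}\chi_{ij}(q)|v_iv_j\rangle\langle v_iv_j|$ increases to a limit $\chi$ as $q\to0$. The indicator in (8) is at most $\mathrm e^{\beta t}[\sigma\mathrm e^{-\beta\varepsilon_i}+(1-\sigma)\mathrm e^{-\beta\varepsilon_j}]$. Summing over the free index by completeness and using (7), we find

$$0\le\chi(q)\le\chi\le D(t).\tag{9}$$

Linear response therefore never favors a finite wave vector. The domains found below are a nonlinear effect.

## III. Results

### A. Large-atom-number limit

Let $\mu>0$ be the solution of $2\pi p(\mu)=\nu$, and put $\Phi(\mu)=2\pi\int_0^\mu p(t)\,dt$. A cell centered at $x_Q$ has local chemical potential $\mu_Q=\mu-|x_Q|^2/2\lambda^2$.

**Theorem 1.** *In the limit (2), $E_N/\lambda^2\to\mu\nu-\Phi(\mu)$. Moreover, let $0\le a<b\le\mu$, and let $A$ be the ring of cells with $a<\mu_Q\le b$. For every $L\ge4$, ground states satisfy*

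$$\liminf_{\lambda\to\infty}\frac{g}{4\lambda^2}\int_A(m-m_L)^2\ \ge\ 2\pi\int_a^b(p-p_{\rm loc})\,dt-\frac CL.\tag{10}$$

The proof is in Appendix A. Wherever uniform states fail to give the true pressure, Eq. (10) forces the magnetization to vary within cells whose size is independent of $N$.

### B. Benchmarking local functionals at weak interaction

**Theorem 2.** *If $g\sqrt{1+2\mu}\le0.9$, then $p=p_{\rm loc}$ on $[0,\mu]$, this pressure is attained with $G_1=G_2$, and $\mathcal P\to0$.*

The proof is in Appendix B. Equation (5) implies $\mu\le\min\{(2\nu)^{1/2},(6\nu)^{1/3}\}$, so the hypothesis can be checked from $\nu$ alone. The frozen functional behaves differently.

**Proposition.** *For every $g>0$ there is an interval of $t$ on which all minimizers of the frozen functional are polarized. It can be chosen arbitrarily close to $t=1$ when $g$ is small.*

*Proof.* Let $\varrho_n(z)$ be the frozen profile with areal density $n$, and let $F(n_1,n_2)$ be the frozen value of (3). The kinetic term is continuously differentiable in $n$.

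At $n_c=1/2\pi$ the second shell opens, and $\partial_n\varrho_n$ jumps from $\phi_0^2$ to $(\phi_0^2+\phi_1^2)/2$. Since $\int\phi_0^2\phi_1^2=I/2$, the slope of $F(n,n)$ jumps by $-gI/4\pi$. Hence $n_c$ never minimizes $F(n,n)$.

The minimizing density increases from zero to infinity with $t$. At some $t_c$ there must therefore be two minimizers $n_-<n_c<n_+$. There,

$$F(n_-,n_+)=\tfrac12\big[F(n_-,n_-)+F(n_+,n_+)\big]-\tfrac g2\int(\varrho_{n_+}-\varrho_{n_-})^2dz$$

is strictly below every unpolarized value. By continuity this persists near $t_c$. As $g\to0$ the minimizers approach the ideal-gas density, so $t_c\to1$. ∎

For $\nu>1$ the ideal gas occupies the second shell. At small $g$ the frozen functional thus predicts a polarized ring containing a positive fraction of the atoms. By Theorem 2, this ring is absent from the HF ground state.

### C. Self-trapping at a shell edge

Take a solution of (4), with response operators $\chi_1,\chi_2$. Suppose that $H_2$ has an eigenvalue exactly at $t$, with normalized eigenfunction $v$, so that an empty shell touches the Fermi level. Define

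$$\kappa=\frac1\pi\sup_{w_1,w_2\in L^2(\mathbb R)}\Big\{g\langle\chi_1w_1,\,v^2-\chi_2w_2\rangle-\tfrac12\sum_s\langle w_s,\chi_sw_s\rangle\Big\},\tag{11}$$

with real $w_s$. This number measures the attraction that the two Fermi seas induce in the empty shell. If $g^2\|\chi_1^{1/2}\chi_2\chi_1^{1/2}\|<1$, completing the squares gives

$$\kappa=\frac{g^2}{2\pi}\big\langle v^2,\chi_1(1-g^2\chi_2\chi_1)^{-1}v^2\big\rangle.\tag{12}$$

We compare it with

$$\kappa_T=\inf_{\int u^2=1}\frac{\frac12\int|\nabla u|^2\,d^2x}{\pi\int u^4\,d^2x}.$$

The infimum is attained by the Townes profile [14] and is about $0.931$. We need only $\kappa_T\le14/15$. This follows by normalizing $u=(1+|x|^2)^{-2}$, for which $\int u^2=\pi/3$, $\int u^4=\pi/7$, and $\int|\nabla u|^2=4\pi/5$.

**Theorem 3.** *If $\kappa>\kappa_T$, a periodic state has strictly lower grand potential than the uniform state $(G_1,G_2)$.*

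Appendix C constructs this state as a lattice with one self-trapped atom per site. The theorem applies to any shell and any polarization.

The reason for the threshold is simple. To second order, filling the empty shell uniformly to density $n$ costs $\pi(1-\kappa)n^2$, which is favorable only for $\kappa>1$. One localized atom costs $\frac12\int|\nabla u|^2-\pi\kappa\int u^4$, which can be negative earlier.

### D. Interaction-driven transition

In two-dimensional Thomas–Fermi theory, $\mathcal P$ jumps from zero to one at $\alpha=1$. Our main result shows that a microscopically structured phase intervenes.

**Theorem 4.** *There is a universal $\delta>0$ with the following property. Assume either*

*(a) $|\alpha-1|\le\delta$ and $\nu>0$, or*

*(b) $1\le\alpha\le1.01$ and $\nu>1/36$.*

*Then there are $c>0$ and $L<\infty$, independent of $N$, such that every ground state at large $\lambda$ satisfies*

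$$\int|m-m_L|\ge cN,\qquad c\le\mathcal P\le1-c.\tag{13}$$

*The limiting value of $E_N/N$ is strictly below the local-density prediction of (3), and hence of the frozen functional.*

*Proof.* We first show that $p>p_{\rm loc}$ somewhere in $(0,\mu)$.

In case (a), restrict both components to the orbital $\phi_0$. This gives a strictly two-dimensional gas with coupling $2\pi\alpha$. Its fully polarized state has $\omega_t=-t^2/4\pi$, and the minority level lies at $\alpha t$.

At $\alpha=1$ that level touches the Fermi level, with $\chi_1=|\phi_0^2\rangle\langle\phi_0^2|/2\pi$ and $\chi_2=0$. Equation (12) gives $\kappa=1>\kappa_T$. Appendix C applies with a single transverse level and yields a periodic state with $\omega_t\le-(1+3\eta)t^2/4\pi$ for some $\eta>0$.

Rescaling $x$ gives such a state for every $t>0$, with the same $\eta$. Its energy is affine in $\alpha$, with slope proportional to $t^2$. For some $\delta>0$ we therefore have

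$$p(t)\ge(1+2\eta)\,t^2/4\pi,\qquad|\alpha-1|\le\delta.\tag{14}$$

For $t<1$, Eq. (4) shows that minimizers of (3) have the form $G_s=n_s|v_s\rangle\langle v_s|$, with $v_s>0$ and $\langle v_s,hv_s\rangle\le t$. The gap of $h$ gives $\|v_s-\phi_0\|_{H^1}=O(\sqrt t)$. Hence $g\int v_1^2v_2^2\ge2\pi\alpha'$ with $\alpha'=\alpha(1-C\sqrt t)$, and

$$\mathcal F_t\ge-t(n_1+n_2)+\pi(n_1^2+n_2^2+2\alpha'n_1n_2)\ge-\frac{t^2}{4\pi}\max\Big\{1,\frac2{1+\alpha'}\Big\}.$$

After decreasing $\delta$, this gives $p_{\rm loc}\le(1+\eta)t^2/4\pi$ for all small $t$. Together with (14), it proves $p>p_{\rm loc}$ there.

In case (b) we may assume $\alpha>1$. Appendix D finds $t_*<1/6$ with $p(t_*)>p_{\rm loc}(t_*)$. For $\mu\le1$, Eq. (5) gives $\nu\le\mu^2$, so $\nu>1/36$ ensures $\mu>t_*$.

In both cases $\int_0^\mu(p-p_{\rm loc})\,dt>0$ by continuity. The local-density energy divided by $\lambda^2$ is at least $\mu\nu-2\pi\int_0^\mu p_{\rm loc}\,dt$, so Theorem 1 proves the energy statement.

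Next, fix $L$ large enough to make the right side of (10) positive for $a=0$, $b=\mu$. The densities are uniformly bounded by (A1), so $\int|m-m_L|\ge cN$. The lower bound on $\mathcal P$ follows from $\int|m-m_L|\le2\int|m|$.

For the upper bound, let $S=\{\rho_1\ge\rho_2\}$ and

$$\Gamma=\mathbb 1_S\gamma_1\mathbb 1_S+\mathbb 1_{S^c}\gamma_2\mathbb 1_{S^c}.$$

Then $0\le\Gamma\le1$. Since $\int\min(\rho_1,\rho_2)=N(1-\mathcal P)/2$, the Cauchy–Schwarz inequality gives the trace-norm bound

$$\|\gamma_1+\gamma_2-\Gamma\|_1\le N\sqrt{2(1-\mathcal P)}.$$

Dropping the interaction and using $0\le(\mu-H_\lambda)_+\le\mu$, we obtain

$$E_N-\mu N\ge-\operatorname{Tr}(\mu-H_\lambda)_+-\mu N\sqrt{2(1-\mathcal P)}.$$

The trace equals $2\pi\lambda^2\int_0^\mu p_F\,dt+o(\lambda^2)$. Theorem 1 now yields

$$\liminf\mu\nu\sqrt{2(1-\mathcal P)}\ge2\pi\int_0^\mu(p-p_F)\,dt>0.\qquad∎$$

Each cell contributes at most $CL^2$ to the integral in (13). The number of cells with a polarization contrast bounded away from zero is therefore proportional to $N$.

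The domains cannot be arbitrarily fine either. The kinetic energy bounds $\int|\nabla m|$ by $CN$, so Poincaré's inequality gives $\int|m-m_\ell|\le C\ell N$ for cells of side $\ell$.

By (10), the domains occur in the outer part of the cloud, however many shells are occupied at its center.

## IV. Conclusions and outlook

We have proved that small, partially polarized domains persist in the HF ground state of arbitrarily large clouds. They arise through self-trapping, which precedes the uniform filling of an empty shell. At weak coupling, the relaxed functional (3) is exact and the rings predicted by the frozen functional are spurious.

Several questions remain open. We have not computed $\delta$, and the constants in Theorems 2 and 4(b) are not optimal. In particular, Theorem 2 does not reach the couplings simulated in Ref. [3], so it does not decide the status of the individual profiles shown there. Our soliton lattice is a trial state, and we do not claim that the ground state is crystalline. At higher shell edges, Theorem 3 implies $p>p_{\rm loc}$ only if the uniform state in question minimizes (3), which we have not checked.

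Finally, the Stoner coupling is strong, and correlations beyond the mean field may shift or remove the transition [15]. Whether self-trapping survives them is a natural next question.

## Appendix A: Derivation of the large-atom-number limit

**Density bound.** Let $P_N$ project onto the $N$ lowest levels of $H_\lambda$. Its Fermi level is bounded in the limit (2), so Mehler's formula bounds its density by a constant. Also $E_N\le CN$, by the trial state $\gamma_1=\gamma_2=P_N/2$.

In a ground state, $\gamma_s$ fills the lowest levels of $H_\lambda+g\rho_{\bar s}$, up to some $\mu_s$. These levels are nonnegative, so

$$\tfrac N2\mu_s\le\operatorname{Tr}(H_\lambda+g\rho_{\bar s})P_N\le CN.$$

Since $\gamma_s\le\exp(\mu_s-H_\lambda-g\rho_{\bar s})$, the Feynman–Kac and Mehler formulas give

$$\rho_s(x,z)\le C\exp(-cz^2-c|x|^2/\lambda^2).\tag{A1}$$

**Lower bound.** Put $\rho=\rho_1+\rho_2$. Let $\tau\ge0$ be the sum of $\frac12|\nabla_x\psi|^2+\frac12|(\partial_z+z)\psi|^2$ over the orbitals of both spins, weighted by their occupations. Define

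$$\Omega_Q=\int_Q(\tau-\mu_Q\rho+g\rho_1\rho_2).$$

By (A1), $E_N-\mu N=\sum_Q\Omega_Q+O(L\lambda)$. If $\mu_Q\le0$, then $\Omega_Q\ge|\mu_Q|\int_Q\rho$.

There are $O(\lambda^2/L^2)$ other cells. In each, choose a smooth cutoff $0\le\theta(x)\le1$, supported in $Q$ and equal to one at distance at least one from its boundary. Repeating $\theta\gamma_s\theta$ periodically gives a periodic state $\gamma^Q$. The identity

$$\int|\nabla(\theta\psi)|^2=\int\theta^2|\nabla\psi|^2-\int\theta\Delta\theta\,|\psi|^2$$

and (A1) imply

$$\Omega_Q\ge L^2\omega_{\mu_Q}(\gamma^Q)-CL\ge-L^2p(\mu_Q)-CL.\tag{A2}$$

The Riemann sum $\sum_QL^2p(\mu_Q)$ equals $\lambda^2\Phi(\mu)+o(\lambda^2)$. Taking $\lambda\to\infty$ and then $L\to\infty$ proves the lower bound on $E_N$.

**Upper bound.** Fix $\mu'>\mu$ and a small $\eta>0$. Tile the plane with squares of side $b\lambda$, with a vertex at the origin.

On a square where $t=\mu'-|x|^2/2\lambda^2$ is positive at the center, choose a periodic state with $\omega_t\le-p(t)+\eta^2$. Cut it off at the boundary, at a cost $O(\lambda)$. Use spin-reversed mirror images on opposite squares, so that both spins have equal populations. Leave the other squares empty.

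The slope of $\omega_t$ in $t$ is minus the areal density $n$. Comparison with $p(t\pm\eta)$ gives

$$\frac{p(t)-p(t-\eta)}\eta-\eta\le n\le\frac{p(t+\eta)-p(t)}\eta+\eta.$$

Let $\lambda\to\infty$, $b\to0$, and $\eta\to0$, in that order. The total number $N'$ obeys $N'/\lambda^2\to\Phi'(\mu')=2\pi p(\mu')>\nu$. The energy divided by $\lambda^2$ is asymptotically at most $\mu'\Phi'(\mu')-\Phi(\mu')$.

Multiplying both density matrices by $N/N'<1$ fixes the particle number and lowers the energy. Letting $\mu'\downarrow\mu$ completes the proof of the energy limit.

Combining this limit with (A2), we obtain for any collection of cells

$$\sum_Q\big[\Omega_Q+L^2p(\mu_Q)\big]\le C\lambda^2/L+o(\lambda^2).\tag{A3}$$

**Proof of (10).** In a cell with $\mu_Q>0$, define $G_s=L^{-2}\operatorname{Tr}_x(\mathbb 1_Q\gamma_s\mathbb 1_Q)$. Its density is the cell average $\bar\rho_s(z)$. Its eigenvalues $n_j$ have a bounded sum, by (A1).

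Each eigenfunction of $G_s$ carries an in-plane density matrix between zero and one, with trace $L^2n_j$. The number of Neumann eigenvalues of $-\frac12\Delta_x$ on $Q$ below $E$ is at most

$$\mathcal N(E)=\frac{L^2E}{2\pi}+\frac{2L\sqrt{2E}}\pi+1.$$

The corresponding in-plane kinetic energy is therefore at least $EL^2n_j-\int_0^E\mathcal N$, for any $E>0$. Taking $E=2\pi n_j$ and summing over $j$ gives the lower bound $\pi L^2\operatorname{Tr}G_s^2-CL$. The transverse energy is exactly $L^2\operatorname{Tr}hG_s$.

Finally,

$$\int_Q(\rho_1\rho_2-\bar\rho_1\bar\rho_2)=\tfrac14\int_Q\big[(\rho-\bar\rho)^2-(m-m_L)^2\big].$$

Thus

$$\Omega_Q\ge-L^2p_{\rm loc}(\mu_Q)-\frac g4\int_Q(m-m_L)^2-CL.$$

Inserting this into (A3) proves (10). ∎

## Appendix B: Absence of polarization at weak interaction

Fix $0<t\le\mu$ and write $D=D(2\mu)$. The minimizer $G_*$ of the convex functional $\mathcal F_t(G,G)$ solves (4). Let $\rho_*$ be its density, and set

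$$K_*=K+g\rho_*,\qquad P=\mathbb 1[K_*<t].$$

By (7), a spectral interval of $K_*$ of length $\epsilon$ below $2\mu$ has density at most $D\epsilon$. In particular, $\rho_*\le D\mu$.

In the next steps, traces and integrals are per unit area. Any periodic state satisfies

$$\omega_t-\mathcal F_t(G_*,G_*)=T_1+T_2+g\int\delta\rho_1\delta\rho_2,\tag{B1}$$

where $\delta\rho_s=\rho_s-\rho_*$ and $T_s=\operatorname{Tr}(K_*-t)(\gamma_s-P)$.

Drop the spin index. Following Ref. [11], decompose $\gamma-P$ into

$$\gamma_+=(1-P)\gamma(1-P),\qquad\gamma_-=P(1-\gamma)P,\qquad X=(1-P)\gamma P.$$

Then $T=\operatorname{Tr}|K_*-t|(\gamma_++\gamma_-)$ and $\delta\rho=\rho_+-\rho_-+\rho_{\rm od}$, where $\rho_{\rm od}$ is the density of $X+X^*$.

**Diagonal terms.** Write $|K_*-t|=\int_0^\infty\mathbb 1[|K_*-t|>\epsilon]\,d\epsilon$. For $\epsilon\le\mu$, the triangle inequality shows that projecting $\gamma_\pm$ onto this spectral set leaves a density of at least $(\sqrt{\rho_\pm}-\sqrt{D\epsilon})_+^2$. Therefore

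$$T\ge\int\big[Y(\rho_+)+Y(\rho_-)\big],\qquad Y(y)=\int_0^\mu(\sqrt y-\sqrt{D\epsilon})_+^2\,d\epsilon.$$

The function $Y$ is convex. It equals $y^2/6D$ for $y\le D\mu$ and has slope $\mu/3$ at that endpoint.

Put $b=(\rho_+-D\mu)_+$, $T''=(\mu/3)\int b$, and $T'=T-T''$. Since $\rho_-\le D\mu$, we get

$$\|\rho_+-b-\rho_-\|_2^2\le6DT'.$$

**Off-diagonal terms.** The inequality $\gamma^2\le\gamma$ gives $X^*X\le\gamma_-$ and $XX^*\le\gamma_+$. Hence $\operatorname{Tr}|K_*-t|(X^*X+XX^*)\le T$.

For a real periodic function $V$, apply Cauchy–Schwarz with the excitation energy as weight. The sum of $|V_{ab}|^2/(E_a-E_b)$ over empty states $a$ and occupied states $b$ is at most $D\|V\|_2^2/2$, by (9). Thus $|\int V\rho_{\rm od}|\le\sqrt{2DT}\,\|V\|_2$.

Altogether, $\delta\rho=a+b$ with

$$\|a\|_2^2\le D\big(\sqrt{6T'}+\sqrt{2T}\big)^2\le D\big[6T'+(2+4\sqrt3)T\big].\tag{B2}$$

**Interaction.** Set $\tilde b=\min\{b,(\delta\rho)_+\}$ and $\tilde a=\delta\rho-\tilde b$. Then $|\tilde a|\le|a|$ and $\tilde a\ge-D\mu$. It follows that

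$$\int\delta\rho_1\delta\rho_2\ge-\sum_s\Big[\tfrac12\|a_s\|_2^2+D\mu\int b_s\Big]\ge-(4+2\sqrt3)D\,(T_1+T_2).$$

The hypothesis of Theorem 2 gives $(4+2\sqrt3)gD<0.995$. Equation (B1) becomes

$$\omega_t-\mathcal F_t(G_*,G_*)\ge0.005\,(T_1+T_2).\tag{B3}$$

This proves the statements about the pressure.

**Trapped gas.** Apply (B3) to the states $\gamma^Q$. By (A2) and (A3),

$$\sum_QL^2(T_1+T_2)\le C\lambda^2/L+o(\lambda^2).$$

In each cell, $\theta^2m=\delta\rho_1-\delta\rho_2$. Equation (B2) and Cauchy–Schwarz bound the contribution of $|z|\le Z$ to $\mathcal P$ by $C_ZL^{-1/2}+o(1)$. By (A1), the boundary layers contribute $O(1/L)$ and the region $|z|>Z$ contributes $O(\mathrm e^{-cZ^2})$.

Cells with $-\eta<\mu_Q\le0$ contribute $O(\eta)$. Those with $\mu_Q\le-\eta$ contribute at most $C/(\eta L)+o(1)$, by (A3). Taking $\lambda\to\infty$, then $L\to\infty$, and finally $Z\to\infty$ and $\eta\to0$ proves $\mathcal P\to0$. ∎

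## Appendix C: The lattice of self-trapped atoms

Choose $w_1,w_2$ for which the expression in braces in (11) exceeds $\pi\kappa_T$. Truncate the sums defining $\chi_s$ to $i,j\le J$, with $J$ large enough to preserve this inequality. Call the resulting value $\pi\kappa'$. In this appendix $\chi_s$ denotes the truncated operator.

By concentrating a nearly optimal function, we find a real smooth $u$, supported inside the unit square, with $\int u^2=1$ and

$$\tfrac12\int|\nabla u|^2<\pi\kappa'\Big(\int u^4-1\Big).$$

Let $f$ be a real partial Fourier sum of $u^2-1$. It has zero mean and $\int fu^2=\int f^2$. With sufficiently many terms,

$$\tfrac12\int|\nabla u|^2<\pi\kappa'\int f^2.\tag{C1}$$

We now let the period $R$ tend to infinity. All estimates on densities are in $L^2$ of one period unless stated otherwise.

**Deforming a Fermi sea.** Put $K_s=-\frac12\Delta_x+H_s$ and $P_s=\mathbb 1[K_s<t]$, and temporarily drop $s$ from the other symbols. Let $\hat f_q$ be the Fourier coefficients of $f(x/R)$. There are finitely many, and their wave vectors have length of order $1/R$.

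Define $B$, mapping occupied to empty states, by

$$\langle j,k+q|B|i,k\rangle=-\frac{\hat f_q\,\langle v_j,wv_i\rangle}{R^2\,\Delta},\qquad\Delta=E_{j,k+q}-E_{ik}.$$

We retain only transitions with $i,j\le J$ and $\Delta>R^{-5/4}$.

Let $a_{ij}(q)$ be the integral of $1/\Delta$ over the retained transitions, with measure $d^2k/(2\pi)^2$. Without the cutoff, $a_{ij}+a_{ji}=\chi_{ij}(q)$. For $i\ne j$ the cutoff is inactive at large $R$.

For $i=j$ in an occupied shell, take a chord of the Fermi disc parallel to $q$, with half-length $\ell\ge\ell_0>0$. At large $R$ all its transitions are retained, and they contribute

$$\frac1{|q|}\ln\frac{\ell+|q|/2}{\ell-|q|/2}\ge\frac1\ell.$$

The integral of $1/\ell$ over all chords is $\pi$. Letting $\ell_0\to0$ and using the uncut value as an upper bound shows that $a_{ii}\to1/4\pi$. The cutoff is thus negligible, and

$$\begin{aligned}\operatorname{Tr}_R|K_s-t|(B^*B+BB^*)&=\tfrac12R^{-2}\langle w,\chi w\rangle\int f^2+o(R^{-2}),\\ \rho_{B+B^*}&=-R^{-2}f(x/R)\,\chi w+o(R^{-1}).\end{aligned}\tag{C2}$$

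The cutoff also gives $\|B\|\le CR^{-3/4}$ and $\operatorname{Tr}_RB^*B\le CR^{-3/4}$. The operator $B$ acts within a subspace of bounded energy, whose projection has bounded density. Therefore $\rho_{B^*B}+\rho_{BB^*}\le C\|B\|^2$ pointwise, and

$$\|\rho_{B^*B}+\rho_{BB^*}\|_2^2\le CR^{-9/4}=o(R^{-2}).\tag{C3}$$

Let $U=\exp(B-B^*)$. The polar decomposition of $B$ gives

$$UPU^*-P=\sin^2|B^*|-\sin^2|B|+\Big(B\,\frac{\sin2|B|}{2|B|}+\text{h.c.}\Big).$$

Since $\sin^2y\le y^2$, the cost $\operatorname{Tr}_R(K_s-t)(UPU^*-P)$ is at most the first line of (C2).

Also $|\sin(2y)/2y-1|\le y$ for $0\le y\le1$. By Cauchy–Schwarz, the density of $UPU^*-P$ differs pointwise from $\rho_{B+B^*}$ by at most $2(\rho_{B^*B}+\rho_{BB^*})$. By (C3), the second line of (C2) therefore also describes the full density change.

**Adding one atom per period.** Let $\Pi$ project onto the orthonormal functions

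$$R^{-1}u(x/R-n)\,v(z),\qquad n\in\mathbb Z^2.$$

They are orthogonal to $P_2$, because the shell $v$ is empty. Hence

$$\gamma_1=U_1P_1U_1^*,\qquad\gamma_2=U_2(P_2+\Pi)U_2^*$$

are projections and form a periodic state. We have

$$\operatorname{Tr}_R(K_2-t)\Pi=\tfrac12R^{-2}\int|\nabla u|^2,\qquad\|(K_2-t)\Pi\|=O(R^{-2}).$$

Transitions into the empty shell start in other shells, so their denominators are bounded below. Thus $Z=(U_2-1)\Pi$ satisfies $\|Z\|\le\|B_2^*\Pi\|=O(R^{-2})$, and its range has bounded energy.

Rotating $\Pi$ consequently changes its energy per period by $O(R^{-4})$. It changes its density pointwise by at most $2\sqrt{\rho_\Pi\rho_{ZZ^*}}+\rho_{ZZ^*}$. This is $O(R^{-2})$ in $L^2$, since both densities are bounded and $\operatorname{Tr}_RZZ^*=O(R^{-4})$.

The total density changes are therefore

$$\delta\rho_1=-R^{-2}f\,\chi_1w_1+o(R^{-1}),\qquad\delta\rho_2=R^{-2}(u^2v^2-f\,\chi_2w_2)+o(R^{-1}),$$

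with $f$ and $u$ evaluated at $x/R$. The change in grand potential per period is exactly

$$\sum_s\operatorname{Tr}_R(K_s-t)(\gamma_s-P_s)+g\int\delta\rho_1\delta\rho_2.$$

By the estimates above, it is at most

$$R^{-2}\Big[\tfrac12\int|\nabla u|^2-\pi\kappa'\int f^2+o(1)\Big].$$

This is negative for large $R$, by (C1). ∎

## Appendix D: An explicit window of couplings

Let $1<\alpha\le1.01$ and $W_0=\phi_0^2/I=\sqrt2\,\mathrm e^{-z^2}$. For $t<1$, a minority atom in the fully polarized slab has Hamiltonian $H_2=h+\alpha tW_0$. We locate the point where its lowest level meets $t$, show that $\kappa>\kappa_T$ there, and prove that the polarized slab minimizes (3) at that point.

**The shell edge.** For small $t$ the lowest eigenvalue of $H_2$ is $\alpha t+O(t^2)>t$. On the span of $\phi_0,\phi_2$, the matrix of $W_0$ has diagonal entries $1$ and $3/8$ and off-diagonal entry $-1/\sqrt8$. At $t=1/6$, the determinant of $H_2/t-1$ on this span is

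$$(\alpha-1)(11+3\alpha/8)-\alpha^2/8<0.$$

Hence the lowest eigenvalue equals $t$ at some $t=t_*\in(0,1/6)$. We fix this value, so that

$$h/t+\alpha W_0\ge1.\tag{D1}$$

**The induced attraction.** Let $v$ be the ground state of $H_2$ and $e=\langle v,hv\rangle$. Since $\chi_2=0$ and $\chi_1\ge|\phi_0^2\rangle\langle\phi_0^2|/2\pi$, Eq. (12) gives

$$\kappa\ge\big(\alpha\langle v,W_0v\rangle\big)^2=(1-e/t)^2.$$

The function $v$ is even, so its component orthogonal to $\phi_0$ has norm at most $\sqrt{e/2}$, and $\|hv\|^2\ge2e$. Moreover, $|\alpha W_0-1|\le1$ and

$$\|(\alpha W_0-1)\phi_0\|^2=2\alpha^2/\sqrt3-2\alpha+1<0.16.$$

Therefore

$$\sqrt{2e}\le\|hv\|=t\|(\alpha W_0-1)v\|\le t\big(0.4+\sqrt{e/2}\big).$$

This gives $e\le0.1t^2$, and so $\kappa\ge(59/60)^2>14/15$. Theorem 3 implies $p(t_*)>t_*^2/4\pi$.

**Global minimality among uniform states.** It remains to prove $p_{\rm loc}(t_*)=t_*^2/4\pi$. Take a minimizer of (3). If one component vanishes, there is nothing to prove. Otherwise $G_s=n_s|v_s\rangle\langle v_s|$ with $n_s>0$ and $v_s>0$. Define

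$$e_s=\langle v_s,hv_s\rangle,\qquad y_s=e_s/t=1-\cos\vartheta_s,\qquad\hat\alpha=\frac\alpha I\int v_1^2v_2^2.$$

Here $0<e_s<t$ and $0<\vartheta_s<\pi/2$. We label the spins so that $e_1\ge e_2$.

It suffices to show

$$\hat\alpha\ge\cos(\vartheta_1+\vartheta_2).\tag{D2}$$

Indeed, with $X=n_1\mathrm e^{i\vartheta_1}+n_2\mathrm e^{-i\vartheta_2}$, this gives $\mathcal F_t\ge\pi|X|^2-t\operatorname{Re}X\ge-t^2/4\pi$.

We first bound the orbitals. The inequality $(t-E)_+\le t\,\mathrm e^{-E/t}$, together with (4) and (6), gives $0\le g\rho_s\le1.43t$. In the eigenstate $v_s$, the variances of $h$ and $g\rho_{\bar s}$ coincide. Hence

$$\|hv_s\|^2-e_s^2\le(1.43t)^2/4.$$

Since $e_s\le\|hv_s\|^2$ and $e_s<1/6$, we first get $e_s<0.018$, and then

$$\|hv_s\|^2\le0.53t^2,\qquad e_s\le0.015.$$

Write $v_s=c_s\phi_0+\zeta_s$ with $\zeta_s\perp\phi_0$, and put $c_0=c_1c_2\ge0.985$. We have $\|\zeta_s\|^2\le e_s$ and $\|\zeta_s'\|^2\le3e_s$, while $e_s=\langle\zeta_s,hv_s\rangle$. Consequently,

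$$\|\zeta_s\|_\infty^2\le\sqrt3\,e_s\le0.026,\qquad\|\zeta_s\|^2\ge\frac{e_s^2}{0.53t^2}.\tag{D3}$$

Now apply (D1) to $\psi=c_0\phi_0+c_2\zeta_1+c_1\zeta_2$. This function satisfies

$$\begin{aligned}v_1v_2&=\phi_0\psi+\zeta_1\zeta_2,\\ \|\psi\|^2&\ge1-e_1e_2+2c_0\langle\zeta_1,\zeta_2\rangle,\\ \langle\psi,h\psi\rangle&\le e_1+e_2+2c_0\langle\zeta_1,h\zeta_2\rangle.\end{aligned}$$

Introduce

$$\xi_s=\frac{\zeta_s}{\sqrt{e_s}},\qquad d^2=\langle\xi_1-\xi_2,h(\xi_1-\xi_2)\rangle,\qquad V=c_0+\frac\alpha I\phi_0\psi.$$

Using $\langle\xi_1,h\xi_2\rangle=1-d^2/2$, we obtain

$$\hat\alpha\ge1-(\sqrt{y_1}+\sqrt{y_2})^2+\sqrt{e_1e_2}\,\Big[\frac{c_0d^2}t+2\langle\xi_1,V\xi_2\rangle-e_1\Big].\tag{D4}$$

On the other hand, $\sin\vartheta_s=\sqrt{2y_s(1-y_s/2)}$ gives

$$\cos(\vartheta_1+\vartheta_2)\le1-(\sqrt{y_1}+\sqrt{y_2})^2+\sqrt{e_1e_2}\,\frac{2e_1}{t^2}.\tag{D5}$$

By (D3) and $0<\phi_0\le\pi^{-1/4}$, we have $-0.027\le\phi_0\psi\le0.81$. Since $\alpha/I<2.54$, it follows that $0.9\le V\le3.1$. Thus

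$$b:=\langle\xi_1,V\xi_1\rangle\ge1.69\,e_1/t^2.$$

The gap of $h$ gives $\|\xi_1-\xi_2\|\le d$. The bracket in (D4) is therefore at least

$$\frac{c_0d^2}t+2b-2d\sqrt{3.1b}-e_1\ \ge\ \Big(2-\frac{3.1t}{c_0}\Big)b-e_1\ \ge\ 2.4\,\frac{e_1}{t^2}.$$

Comparison with (D5) proves (D2). Hence $p(t_*)>p_{\rm loc}(t_*)$. ∎
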